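\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\J}{\mathcal J}
\newcommand{\Mt}{\widetilde{\mathcal M}}

\title[Class and corank at arbitrary points of rank $2$ distributions]{Maximality of class and corank $1$ abnormal extremals at arbitrary points of rank $2$ distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{58A30, 58A17, 53C17, 34H05}
\keywords{rank 2 distributions, canonical frames, maximal class, abnormal extremals, corank}

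\begin{abstract}
Day and Zelenko proved that a bracket generating rank $2$ distribution with $5$-dimensional cube on an $n$-manifold is of maximal class at its equiregular points. This gives a canonical frame, and abnormal extremal trajectories of corank $1$, on an open dense set. They conjectured that such trajectories start at every point. We find the sharp size of the exceptional sets for arbitrary smooth distributions of this type, and we settle the conjecture. The class is maximal, so that the canonical frame exists, outside a closed set of codimension at least $1$. Regular abnormal trajectories of corank $1$ start at all points outside a closed set of codimension at least $2$, and the points of class $m$ in this set have codimension at least $m$. From every point there starts an abnormal trajectory of corank at most $\max\{1,n-5\}$. Polynomial examples attain all these bounds. In particular, the conjecture is true exactly for $n\le 6$, and its version for regular trajectories is true only for $n=5$.
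\end{abstract}
\maketitle

\section{Main results}

We study how much of the theory of rank $2$ distributions of maximal class survives when the point under consideration is not assumed to be generic.

Let $D$ be a smooth rank $2$ distribution on an $n$-dimensional manifold $M$, and let $D^i(q)$ be the span at $q$ of the brackets of length at most $i$ of its sections. Our standing assumption is that
\begin{equation}\label{standing}
D\text{ is bracket generating and }\dim D^3(q)=5\text{ for every }q\in M .
\end{equation}
A point is \emph{equiregular} if every $\dim D^i$ is constant near it. The \emph{class} $m(q)$, introduced by Doubrov and Zelenko and recalled in Section~\ref{sec:class}, is an integer with $2\le m(q)\le n-3$. It counts the steps for which the osculating flag along a generic regular abnormal extremal over $q$ grows without interruption. The class is \emph{maximal} if it equals $n-3$. We write
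\[
\Sigma=\{q\in M: m(q)<n-3\}.
\]
This set is closed. For $n>5$, a canonical frame on a $(2n-1)$-dimensional bundle over $M\setminus\Sigma$ was constructed in \cite{DoZ}. Day and Zelenko \cite[Theorems 1.1 and 1.2]{DaZ} proved that $\Sigma$ contains no equiregular point, so that the frame exists over an open dense set.

The points that are not equiregular can form a set of positive measure (Remark~\ref{rem:fat}). Our first theorem applies at these points as well.

\begin{theorem}\label{thm:class}
Let $D$ satisfy \eqref{standing}.
\begin{enumerate}
\item Every point of $M$ has a neighborhood in which $\Sigma$ is covered by finitely many smooth hypersurfaces. In particular, for $n>5$ the canonical frame is defined over an open subset of $M$ of full measure.
\item If $D^1,\dots,D^k$ have constant rank near $q$, then $m(q)\ge \dim D^{k+1}(q)-3$.
\end{enumerate}
\end{theorem}

The set $\Sigma$ can contain a hypersurface, so the dimension in item (1) cannot be lowered. However, the osculating flag may resume its growth after an interruption. We call a covector \emph{ample} if the flag eventually reaches the largest possible dimension (Definition~\ref{def:class}). Let $\Sigma_\infty\subset\Sigma$ be the closed set of points over which no covector is ample. We say that a subset of $M$ has \emph{codimension at least $s$} if it is covered by countably many smooth submanifolds of codimension $s$. The main result of the paper is the following.

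\begin{theorem}\label{thm:main}
Let $D$ satisfy \eqref{standing}. For every $m\ge2$, the set
\[
\{q\in\Sigma_\infty : m(q)\ge m\}
\]
has codimension at least $m$. In particular, $\Sigma_\infty$ has codimension at least $2$.
\end{theorem}

The bound is sharp for every $2\le m\le n-4$, that is, whenever the set can be nonempty; see Theorem~\ref{thm:sharp}.

The proof in \cite{DaZ} works on an open set where the class is constant. There the osculating flag consists of distributions, and its involutivity properties produce an integrable distribution, which contradicts bracket generation unless the class is maximal. Our proof ends with a contradiction of the same kind, but our hypothesis holds only along a submanifold, and only to infinite order at one point. The new step compares the second variations attached to different abnormal lifts of one trajectory. By counting the zeros and poles of an indicial function, we show that they are all proportional when the submanifold is large enough (Lemma~\ref{lem:key}).

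\subsection{Abnormal Extremals of Corank 1 through Arbitrary Points}

As in \cite{DaZ}, horizontal curves are Lipschitz. The \emph{corank} of a horizontal curve is the codimension of the image of the differential of the endpoint map at this curve. The curve is an \emph{abnormal trajectory} if its corank is positive.

Day and Zelenko showed that an abnormal trajectory of corank $1$ starts at every point of maximal class, and that a Zariski generic regular abnormal trajectory from such a point has corank $1$ \cite[Theorems 1.5 and 4.1]{DaZ}. They conjectured that both statements hold at every point \cite[Section 1.2]{DaZ}. For a generic distribution all nontrivial abnormal trajectories have corank $1$, by Chitour, Jean and Tr\'elat \cite{CJT}, but the conjecture concerns all distributions satisfying \eqref{standing}. In rank $3$ the analogous statement fails even at generic points, as shown by Day, Doubrov and Zelenko \cite{DDZ}. The lifts of regular abnormal trajectories of higher corank in rank $2$ were studied by Rizzi, Sigalotti and Tedesco \cite{RST} in connection with branching.

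Theorem~\ref{thm:main} and Lemma~\ref{lem:flag} below give the following.

\begin{corollary}\label{cor:corank}
Let $D$ satisfy \eqref{standing}. For every $q$ outside the closed set $\Sigma_\infty$ of codimension at least $2$, the covectors in a nonempty Zariski open subset of $(D^2)^\perp(q)\setminus(D^3)^\perp(q)$ generate regular abnormal trajectories of corank $1$.
\end{corollary}

At the remaining points we have a bound on the corank.

\begin{theorem}\label{thm:every}
Let $D$ satisfy \eqref{standing}. From every $q\in M$ there starts an abnormal trajectory of corank at most $\max\{1,\,n-3-m(q)\}$, and hence at most $\max\{1,\,n-5\}$.
\end{theorem}

The trajectory in Theorem~\ref{thm:every} is a concatenation of at most three regular arcs.

\subsection{Sharpness of the Bounds}

\begin{theorem}\label{thm:sharp}
Let $2\le m\le n-4$.
\begin{enumerate}
\item There are a polynomial distribution on $\R^n$ satisfying \eqref{standing} and a linear subspace $S\subset\Sigma_\infty$ of codimension $m$ such that the class equals $m$ on $S$. Every regular abnormal trajectory starting on $S$ has corank at least $n-2-m\ge2$.
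\item There are a polynomial distribution on $\R^n$ satisfying \eqref{standing}, a smooth hypersurface $\Gamma$ on which the class equals $m$, and a linear subspace $S'\subset\Gamma$ of codimension $m+1$ in $\R^n$ with the following property. Every abnormal trajectory starting on $S'$ stays in $\Gamma$ and has corank at least $n-3-m$.
\item The distribution on $\R^n$ with coordinates $(x,y,z,r,w_0,\dots,w_{n-5})$ given by
\begin{equation}\label{radial}
dz=\tau,\qquad dr=x\,\tau,\qquad dw_j=r^jy\,\tau\quad(0\le j\le n-5),\qquad\text{where }\tau=x\,dy-y\,dx,
\end{equation}
satisfies \eqref{standing}. Every abnormal trajectory starting on $\{x=y=0\}$ has corank at least $n-5$.
\end{enumerate}
\end{theorem}

Item (1) shows that Theorem~\ref{thm:main} is sharp. Item (2) does the same for Theorems~\ref{thm:class}(1) and~\ref{thm:every}. It also shows that all abnormal trajectories from a point can remain in $\Sigma$, a possibility left open in \cite[Remark 4.2]{DaZ}. By item (3), for $n\ge7$ the codimension in Corollary~\ref{cor:corank} cannot be improved by allowing trajectories that are not regular. Since the class is always maximal for $n=5$, the conjecture is decided in every dimension.

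\begin{corollary}
Let $n\ge5$. The statement that an abnormal trajectory of corank $1$ starts at every point, for every distribution satisfying \eqref{standing} in dimension $n$, holds if and only if $n\le6$. With ``regular abnormal'' in place of ``abnormal'', it holds if and only if $n=5$.
\end{corollary}

We do not construct frames over $\Sigma$. One finer question also remains. For $3\le m\le n-5$, consider the points of class $m$ from which no abnormal trajectory of corank $1$, regular or not, starts. The least possible codimension of this set is $m$ or $m+1$ by the results above, and we do not decide which.

Section~\ref{sec:class} contains the definitions and a coordinate description of the class. Theorems~\ref{thm:class} and~\ref{thm:main} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:every} in Section~\ref{sec:every}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

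\section{The class and ample covectors}\label{sec:class}

\subsection{Abnormal Lifts and Regular Abnormal Extremals}
We recall some standard facts; see \cite{LS,Mo}. Let $X_1,X_2$ be a local frame of $D$, and put $X_3=[X_1,X_2]$, $X_4=[X_1,X_3]$, $X_5=[X_2,X_3]$. Let $h_i(\lambda)=\lambda(X_i)$ be the corresponding Hamiltonians on $T^*M$.

Let $\gamma$ be a horizontal curve with $\dot\gamma=u_1X_1+u_2X_2$. A \emph{lift} of $\gamma$ is a Lipschitz curve $\lambda(t)\in D^\perp(\gamma(t))$ which solves the adjoint equation $\dot\lambda=u_1\vec h_1+u_2\vec h_2$. The initial values of the lifts form a vector space $\mathcal L(\gamma)$, and
\[
\corank\gamma=\dim\mathcal L(\gamma).
\]
If a $1$-form $\vartheta$ annihilates $D$ and $d\vartheta(\dot\gamma,\cdot)=0$ almost everywhere, then $\vartheta\circ\gamma$ is a lift.

Differentiating $h_1=h_2=0$ along a lift gives $u_1h_3=u_2h_3=0$. So the lift is locally constant on the set of times where $h_3\neq0$, and this set is both open and closed. Therefore every lift of a nonconstant curve satisfies
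\begin{equation}\label{goh}
h_3=0,\qquad u_1h_4+u_2h_5=0 .
\end{equation}
Covectors in $\Mt=(D^2)^\perp\setminus(D^3)^\perp$ are called \emph{regular}. The field $h_5\vec h_1-h_4\vec h_2$ spans the \emph{characteristic line distribution} $\mathcal C$ on $\Mt$. Its integral curves are the \emph{regular abnormal extremals}, and their projections to $M$ are the \emph{regular abnormal trajectories}. By \eqref{goh}, a lift moves along one integral curve of $\mathcal C$ as long as it stays in $\Mt$.

\subsection{The Osculating Flag}
Let $\pi:\Mt\to M$ be the projection. Define modules of vector fields on $\Mt$ by
\[
\J^{(0)}=\pi_*^{-1}D,\qquad \J^{(i)}=\J^{(i-1)}+[\mathcal C,\J^{(i-1)}],
\]
and write $\J^{(i)}(\lambda)$ for their values at $\lambda$. These spaces lie in the hyperplane $H(\lambda)=\pi_*^{-1}(\ker\lambda)$. They are the preimages of the spaces defined in \cite{DaZ,DoZ} on the projectivization of $\Mt$.

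\begin{definition}\label{def:class}
Put $\nu(\lambda)=\min\{i:\J^{(i+1)}(\lambda)=\J^{(i)}(\lambda)\}$. The \emph{class} $m(q)$ is the maximum of $\nu$ on $\pi^{-1}(q)$. A covector $\lambda\in\Mt$ is \emph{ample} if $\J^{(i)}(\lambda)=H(\lambda)$ for some $i$.
\end{definition}

The word ``ample'' is borrowed from the theory of Jacobi curves \cite{AZ}.

\subsection{A Coordinate Description}\label{sec:coord}
Fix $\lambda_0\in\Mt$ and a section $X$ of $D$ whose value at $\pi(\lambda_0)$ spans $\pi_*\mathcal C(\lambda_0)$. Choose coordinates $(x,z)\in\R\times\R^{n-1}$ with $X=\partial_x$, and a nonvanishing section $Y$ of $D$ with $dx(Y)=0$. We regard $Y$ as a column vector in $\R^{n-1}$ and denote its partial derivatives by subscripts. Elements of $(D^2)^\perp$ have the form $p\,dz$, where $p$ is a row vector with $pY=pY_x=0$. Put
\[
\ell(p)=p\,[Y,[X,Y]]=p\,(Y_{xz}Y-Y_zY_x).
\]
On the set $\{\ell\ne0\}$, which contains $\lambda_0$, the line $\mathcal C$ is spanned by the field $C$ given by
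\begin{equation}\label{flow}
\dot x=1,\qquad \dot z=uY,\qquad \dot p=-u\,pY_z,\qquad\text{where } u=-pY_{xx}/\ell(p).
\end{equation}
Define $\R^{n-1}$-valued functions on this set by
\begin{equation}\label{Bj}
B_0=Y,\qquad B_{j+1}=CB_j-uY_zB_j .
\end{equation}
Then $B_1=Y_x$ and $B_2=Y_{xx}+u[Y,[X,Y]]$. By \eqref{standing}, the vectors $B_0,B_1,B_2$ are independent. Along an integral curve of $C$, define $\Psi(t)$ and $b(t)$ by
\begin{equation}\label{psi}
\dot\Psi=uY_z\Psi,\qquad\Psi(0)=\mathrm{Id},\qquad b=\Psi^{-1}Y .
\end{equation}
Then $b^{(j)}=\Psi^{-1}B_j$.

\begin{lemma}\label{lem:flag}
We have $\J^{(i)}(\lambda)=\pi_*^{-1}\langle X,B_0(\lambda),\dots,B_i(\lambda)\rangle$. Moreover:
\begin{enumerate}
\item $\nu(\lambda)\ge m$ if and only if $B_0(\lambda),\dots,B_m(\lambda)$ are independent. The covector $\lambda$ is ample if and only if the $B_j(\lambda)$ span a space of dimension $n-2$. Ample covectors form an open set, which is Zariski open in each fiber.
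\item If $\gamma$ is a regular abnormal trajectory with initial covector $\lambda$, then $\mathcal L(\gamma)$ annihilates $X$ and all $B_j(\lambda)$. Hence $\corank\gamma\le n-2-\nu(\lambda)$, and $\corank\gamma=1$ if $\lambda$ is ample.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\J^{(0)}$ is generated by $C$ and the fields $\xi$ for which $\xi(x)=0$ and $\xi(z)$ is a multiple of $Y$. Whenever $\xi(x)=0$, we have
\[
[C,\xi](x)=0,\qquad [C,\xi](z)=C(\xi(z))-uY_z\,\xi(z)-\xi(u)Y .
\]
The formula for $\J^{(i)}$ follows by induction. It implies (1), because the $B_j$ are rational in $p$ and the sets $\{\ell\neq0\}$ cover each fiber as $\lambda_0$ varies. On a short initial arc of $\gamma$, the lifts are the curves $\mu\Psi^{-1}dz$ with $\mu b(t)\equiv0$. Differentiating at $t=0$ gives (2).
\end{proof}

If $X$ is chosen tangent to the trajectory of $\lambda$, then $u=0$ along it. In that case
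\begin{equation}\label{adform}
\pi_*\J^{(i)}(\lambda)=\langle X,Y,\ad_XY,\dots,\ad_X^iY\rangle\subset D^{i+1},
\end{equation}
where now $Y$ may be any section completing $X$ to a frame of $D$.

\begin{lemma}\label{lem:proj}
Let $D$ and $D'$ be rank $2$ distributions with $5$-dimensional cubes on $M$ and $M'$. If a submersion $\Pi:M\to M'$ maps $D$ fiberwise isomorphically onto $D'$, then the class of $D$ at $q$ is at least the class of $D'$ at $\Pi(q)$.
\end{lemma}

\begin{proof}
A frame of $D'$ lifts to a $\Pi$-related frame of $D$. Hence a regular abnormal extremal of $D'$ pulls back, along the horizontal lift of its trajectory, to one of $D$. The vectors in \eqref{adform} for $D$ project to those for $D'$.
\end{proof}

\section{Proof of Theorems \ref{thm:class} and \ref{thm:main}}\label{sec:main}

Fix $\lambda_0\in\Mt$, coordinates as in Section~\ref{sec:coord}, and a submanifold $S\subset M$ through $q_0=\pi(\lambda_0)$. Put $P=\pi^{-1}(S)$. Let $\mathcal O$ be the ring of formal power series on $P$ at $\lambda_0$, and let $\K$ be its field of fractions. Taking Taylor series of restrictions to $P$, we regard the $B_j$ as vectors in $\K^{n-1}$. Set
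\[
U_j=\langle B_0,\dots,B_j\rangle_\K,\qquad U_{-1}=0,\qquad U=\bigcup_jU_j .
\]
The codimension bounds will follow from the next statement.

\begin{theorem}\label{thm:formal}
If $S$ has codimension $s<\nu(\lambda_0)$, then $\dim_\K U=n-2$.
\end{theorem}

We prove it in Sections~\ref{sec:jacobi}--\ref{sec:integrable}, where we write $m=\nu(\lambda_0)\ge2$. Note that $\dim U_m=m+1$.

\subsection{The Jacobi Equations}\label{sec:jacobi}
For a smooth function $F$ on $\Mt$ or on $M$, the Taylor series of $(\lambda,t)\mapsto F(e^{tC}\lambda)$ on $P\times\R$ at $(\lambda_0,0)$ is an element of $\mathcal O[[t]]$. We denote it by the same letter. Thus $x,z,p,u,Y$, and likewise $\Psi$ and $b$, become series over $\K$ satisfying \eqref{flow} and \eqref{psi}. We write $x_0,z_0,p_0$ for the values of $x,z,p$ at $t=0$. The symbols $B_j$ continue to denote values at $t=0$, so that $b=\sum_j B_jt^j/j!$.

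Let $\mathfrak X$ be the $\K$-span of the coordinate derivations of $\mathcal O$. Its elements act on series in $t$ coefficientwise. Call $v\in\mathfrak X$ \emph{vertical} if $v(x_0)=0$ and $v(z_0)=0$. The fibers of $P\to S$ are open subsets of the linear spaces $\{pY=pY_x=0\}$. Hence
\begin{equation}\label{vertical}
\{v(p_0): v\text{ is vertical}\}=U_1^\perp .
\end{equation}

For $v\in\mathfrak X$, the derivation $\delta_v=v-v(x_0)\partial_t$ commutes with $\partial_t$ and kills $x=x_0+t$. Put
\[
u_v=\delta_vu,\qquad \zeta_v=\Psi^{-1}\delta_vz,\qquad W=\{\zeta_v(0):v\in\mathfrak X\}\subset\K^{n-1}.
\]

\begin{lemma}\label{lem:three}
$\dim(W\cap U_m)\ge3$.
\end{lemma}

\begin{proof}
We work at $t=0$. Let $\varphi_1,\dots,\varphi_s$ be defining functions of $S$. The vectors $(v(x_0),v(z_0))$ fill the common kernel $W'\subset\K^n$ of the $d\varphi_i$. Since $\zeta_v(0)=v(z_0)-v(x_0)uY$, the space $W$ is the projection of $W'$ along $X+uY$.

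Suppose that $X+uY\in W'$, so that $X\varphi_i+uY\varphi_i=0$ in $\mathcal O$. By \eqref{standing}, $pY_{xx}$ and $\ell(p)$ are independent linear functions on the fibers. So some vertical derivation does not kill $u$. Applying it gives $X\varphi_i=Y\varphi_i=0$ in $\mathcal O$. Then $X$, $Y$ and all their brackets preserve the ideal of $S$ in the ring of formal series on $M$ at $q_0$. Bracket generation forces $s=0$.

Therefore $W$ has codimension $\max\{s-1,0\}\le m-2$ in $\K^{n-1}$. The lemma follows from $\dim U_m=m+1$.
\end{proof}

Let $L=U^\perp$. This space contains $p_0$, and $\ell(p_0)\ne0$. Hence
\[
L=\K p_0\oplus L_0,\qquad L_0=\{\mu\in L:\ell(\mu)=0\}.
\]
Theorem~\ref{thm:formal} says that $L_0=0$.

Each $\mu\in L$ defines a formal lift $p_\mu=\mu\Psi^{-1}$, which satisfies $\dot p_\mu=-up_\mu Y_z$ and $p_\mu Y=0$. We linearize these equations to obtain a formal version of the Jacobi equation of an abnormal extremal; compare \cite{AS}. Let $Q$ be the symmetric bilinear form with $\dot Q=u\,p_\mu Y_{zz}(\Psi\,\cdot\,,\Psi\,\cdot\,)$ and $Q(0)=0$. Define the row vectors
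\[
a=p_\mu Y_z\Psi-Q(b,\cdot),\qquad \eta_v=(\delta_vp_\mu)\Psi+Q(\zeta_v,\cdot).
\]
Applying $\delta_v$ to $\dot z=uY$, to $\dot p_\mu=-up_\mu Y_z$ and to $p_\mu Y=0$ gives, respectively,
\begin{equation}\label{jacobi}
\dot\zeta_v=u_vb,\qquad \dot\eta_v=-u_va,\qquad \eta_vb+a\zeta_v=0 .
\end{equation}
Integrating the first two equations and substituting into the third, we get
\begin{equation}\label{volterra}
\eta_v(0)b(t)+a(t)\zeta_v(0)+\int_0^tG_\mu(t,\tau)u_v(\tau)\,d\tau=0,
\qquad G_\mu(t,\tau)=a(t)b(\tau)-a(\tau)b(t).
\end{equation}
The series $a$ and $\eta_v$ depend on $\mu$, while $b$, $\zeta_v$ and $u_v$ do not. At $t=0$ we have $a=\mu Y_z$, $\dot a=\mu Y_{xz}$, $b=Y$ and $\dot b=Y_x$. Therefore
\begin{equation}\label{linear}
G_\mu(t,\tau)=\ell(\mu)(t-\tau)+\text{terms of degree at least }2 .
\end{equation}

\subsection{Vanishing of the Kernels}

\begin{lemma}\label{lem:key}
$G_\mu=0$ for every $\mu\in L_0$.
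\end{lemma}

\begin{proof}
Let $A=\{j:U_j\ne U_{j-1}\}$. This finite set contains $0,\dots,m$. It is the set of orders in $t$ of the nonzero series $\xi b(t)$, where $\xi$ is a row vector over $\K$.

Suppose that $G_\mu\neq0$, and let $\sum_{j=0}^dg_jt^{d-j}\tau^j$ be its lowest homogeneous part. Then $g_{d-j}=-g_j$, and $d\ge2$ by \eqref{linear}. Consider the nonzero rational function
\[
\rho(r)=\sum_{j=0}^d\frac{g_j}{r+j-1}.
\]

\emph{Step 1. If $r\in A$, $r\ge2$ and $r+d-1\notin A$, then $\rho(r)=0$.}
Choose $\xi$ such that $\xi b$ has order $r$. By \eqref{vertical}, $\xi=v(p_0)$ for a vertical $v$, and then $\zeta_v(0)=0$. Equation \eqref{volterra} for the covector $p_0$ reads
\[
\int_0^tG_{p_0}(t,\tau)u_v(\tau)\,d\tau=-\xi b(t).
\]
By \eqref{linear}, $u_v$ has order exactly $r-2$; say $u_v=ct^{r-2}+\cdots$ with $c\ne0$. Now use \eqref{volterra} for $\mu$ and the same $v$. It gives
\[
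\eta_v(0)b(t)=-c\,\rho(r)\,t^{r+d-1}+O(t^{r+d}).
\]
Since $r+d-1\notin A$, we conclude that $\rho(r)=0$.

\emph{Step 2. If $0\le j\le d$, $g_j\neq0$ and $B_j\in W+U_{j-1}$, then $d-j\in A$.}
There is a functional $\psi$ on $\K[[\tau]]$, equal to the coefficient of $\tau^j$ plus a combination of lower coefficients, such that $\psi(b)=\zeta_v(0)$ for some $v$. Applying $\psi$ to $G_\mu$ in the variable $\tau$ gives
\[
a(t)\zeta_v(0)-\psi(a)b(t)=g_jt^{d-j}+O(t^{d-j+1}).
\]
The integral in \eqref{volterra} is $O(t^{d+1})$. Hence $(\eta_v(0)+\psi(a))b(t)$ has order exactly $d-j$, and $d-j\in A$.

\emph{Step 3. Counting.}
Let $J=A\cap[0,d]$. The indices $j$ with $g_j\ne0$ split into pairs $\{j,d-j\}$ of distinct numbers. Let $e$ be the number of these pairs. The function $\rho$ has $2e$ simple poles, and it vanishes at least to second order at infinity because $\sum g_j=0$. So it has at most $2e-2$ zeros. Also $\rho(2-d-r)=\rho(r)$. Thus at most $e-1$ of its zeros are integers $r\ge2$.

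The elements of $J\setminus\{0,1\}$ lie in distinct residue classes modulo $d-1$. By Step 1, the largest element of $A$ in each of these classes is a zero of $\rho$. Therefore $|J|-2\le e-1$.

If $j\notin A$, then $B_j\in U_{j-1}$. So Step 2 shows that each of the $e$ pairs meets $J$. Let $e_2$ be the number of pairs contained in $J$, and let $e_0$ be the number of $j\in J$ with $g_j=0$. Then $|J|=e+e_2+e_0$, and so $e_2+e_0\le1$. It follows that the set
\[
I=\{j\in J: g_j=0\ \text{ or }\ d-j\in A\}
\]
has $e_0+2e_2\le2$ elements.

If $d\le m$, then $I=\{0,\dots,d\}$, which has at least three elements. If $d>m$, then by Step 2 the set $I$ contains every $j\le m$ with $W\cap U_j\neq W\cap U_{j-1}$. There are at least three such $j$ by Lemma~\ref{lem:three}. Both cases give a contradiction.
\end{proof}

\subsection{An Integrable Pfaffian System}\label{sec:integrable}
We use differential forms on $P$ with coefficients in $\K$. For $\mu\in L$, let $\alpha_\mu=\mu\,dz_0$. Then
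\begin{equation}\label{alpha}
\alpha_\mu(v)=\mu\zeta_v(0)=p_\mu\,\delta_vz,\qquad
d\alpha_\mu(v,w)=\eta_v(0)\zeta_w(0)-\eta_w(0)\zeta_v(0).
\end{equation}
The first formula follows from $\mu b=0$ and \eqref{jacobi}. To check the second, work at $t=0$. There $\eta_v(0)=v(\mu)+v(x_0)u\mu Y_z$. Also $v(\mu)Y=-\mu Y_zv(z_0)$, because $\mu Y=\mu Y_x=0$. Therefore
\[
\eta_v(0)\zeta_w(0)=v(\mu)w(z_0)+u\mu Y_z\big(v(x_0)w(z_0)+w(x_0)v(z_0)-v(x_0)w(x_0)uY\big),
\]
and the last summand is symmetric in $v$ and $w$.

Let $\mathfrak H\subset\mathfrak X$ be the common kernel of the $\alpha_\mu$ with $\mu\in L$. Thus $\mathfrak H=\{v:\zeta_v(0)\in U\}$. Let $\mathfrak H_0\supset\mathfrak H$ be the common kernel of the $\alpha_\mu$ with $\mu\in L_0$. Write $\alpha=\alpha_{p_0}$ and $\dim U=k+1$.

\begin{lemma}\label{lem:rank}
For $\mu\in L_0$, the form $d\alpha_\mu$ vanishes on $\mathfrak H$. The restriction of $d\alpha$ to $\mathfrak H$ has rank at least $4$. The series $\zeta_v$ with $v\in\mathfrak H$ form a $\K$-space of dimension at least $k+2$.
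\end{lemma}

\begin{proof}
For $v\in\mathfrak H$, write $\zeta_v(0)=\psi_v(b)$, where $\psi_v$ is a finite combination of coefficient functionals. Let $\mu\in L_0$. By Lemma~\ref{lem:key} and \eqref{volterra},
\[
\eta_v(0)\zeta_w(0)=-\psi_w(a)\psi_v(b)\qquad(v,w\in\mathfrak H).
\]
This is symmetric in $v,w$, because $a(t)b(\tau)=a(\tau)b(t)$. The first claim follows from \eqref{alpha}.

Now take $\mu=p_0$. Equip $U\oplus U^*$ with the symplectic form $((\zeta,\eta),(\zeta',\eta'))\mapsto\eta\zeta'-\eta'\zeta$. By \eqref{alpha}, $d\alpha|_{\mathfrak H}$ is its pullback under
\[
\iota:\mathfrak H\to U\oplus U^*,\qquad \iota(v)=(\zeta_v(0),\eta_v(0)|_U).
\]
Put $\varepsilon=(b,-a|_U)$. Equation \eqref{volterra} modulo $t^2$ says that $\iota(\mathfrak H)$ is skew-orthogonal to $\varepsilon(0)$ and $\dot\varepsilon(0)$. The symplectic product of these two vectors is $\ell(p_0)\ne0$. So $\iota(\mathfrak H)$ lies in a symplectic space of dimension $2k$.

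The projection of $\iota(\mathfrak H)$ to $U$ is $W\cap U$, of dimension at least $3$. By \eqref{vertical}, the kernel of this projection has dimension at least $k-1$. Hence $\dim\iota(\mathfrak H)\ge k+2$. The radical of $\iota(\mathfrak H)$ then has dimension at most $k-2$, so the rank is at least $4$.

Finally, if $v\in\mathfrak H$ and $\zeta_v=0$, then $u_v=0$ by \eqref{jacobi}, and $\iota(v)=0$ by \eqref{volterra}. This gives the last claim.
\end{proof}

The next argument is a classical one for Pfaffian systems; compare \cite[Chapter II]{BCG}. It plays the role of the final involutivity step in \cite{DaZ}.

\begin{lemma}\label{lem:frob}
The space $\mathfrak H_0$ is closed under brackets.
\end{lemma}

\begin{proof}
Let $\{\mu_i\}$ be a basis of $L_0$, and let $\mu\in L_0$. Since $d\alpha_\mu$ vanishes on $\mathfrak H$, we can write
\[
d\alpha_\mu=\alpha\wedge\beta+\sum_i\alpha_{\mu_i}\wedge\beta_i .
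\]
Differentiating and restricting to $\mathfrak H$ gives $(d\alpha\wedge\beta)|_{\mathfrak H}=0$. A $2$-form of rank at least $4$ has nonzero product with every nonzero $1$-form. So $\beta|_{\mathfrak H}=0$, and $\beta$ is a combination of $\alpha$ and the $\alpha_{\mu_i}$. Consequently $d\alpha_\mu$ vanishes on $\mathfrak H_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
We first show that $b$ lies in the span $E$ of $\{\zeta_v:v\in\mathfrak H\}$ over the field $\K((t))$. Suppose not. By \eqref{jacobi}, both $E$ and $b$ lie in $U\otimes\K((t))$, so $\dim E\le k$. Choose a basis $\{\zeta_{v_i}\}$ of $E$ with $v_i\in\mathfrak H$. For any $v\in\mathfrak H$, write $\zeta_v=\sum c_i\zeta_{v_i}$. Differentiation gives
\[
\Big(u_v-\sum c_iu_{v_i}\Big)b=\sum\dot c_i\,\zeta_{v_i}.
\]
Since $b\notin E$, all $\dot c_i$ vanish, and so $c_i\in\K$. The $\zeta_v$ then span at most $k$ dimensions over $\K$, contrary to Lemma~\ref{lem:rank}.

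So $b=\sum c_i\zeta_{v_i}$ for some $c_i\in\K((t))$ and $v_i\in\mathfrak H$. Define derivations of $\K((t))$ by
\[
\widetilde Y=\sum c_i\delta_{v_i},\qquad \widetilde X=\partial_t-u\widetilde Y .
\]
They send $(x,z)$ to $(0,Y)$ and $(1,0)$, respectively. By the chain rule, for every smooth function $F$ on $M$ they send the series of $F$ to the series of $YF$ and $XF$. The same relation holds between any iterated bracket $Z$ of $X,Y$ and the corresponding bracket $\widetilde Z$ of $\widetilde X,\widetilde Y$.

Let $\mathfrak g$ be the $\K((t))$-span of $\partial_t$ and $\mathfrak H_0$. It is closed under brackets by Lemma~\ref{lem:frob}, so it contains every $\widetilde Z$. Let $\mu\in L_0$. By \eqref{alpha} and $p_\mu\dot z=0$, we have $p_\mu\,\xi(z)=0$ for all $\xi\in\mathfrak g$. Taking $\xi=\widetilde Z$ and $t=0$ gives $\mu\,dz(Z)=0$. Since $D$ is bracket generating, the vectors $dz(Z)$ span $\K^{n-1}$. Thus $\mu=0$, and $L_0=0$.
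\end{proof}

\subsection{From Formal Series to Submanifolds}
We use the following standard observation. A smooth function is \emph{flat} at a point if its Taylor series there is zero.

\begin{lemma}\label{lem:cover}
Suppose that a smooth function $\Delta$, defined near $\lambda_0$ in $P$, is not flat at $\lambda_0$ and vanishes over a set $E\subset S$. Then near $q_0$ the set $E$ is covered by finitely many smooth hypersurfaces of $S$.
\end{lemma}

\begin{proof}
Choose product coordinates on $P\to S$ centered at $\lambda_0$. Take a suitable derivative of $\Delta$ in the fiber variables and set these variables to zero. This gives a function $F_0$ on $S$ which vanishes on $E$ and is not flat at $q_0$. Choose $F_1,\dots,F_r$, each a first partial derivative of the preceding function, with $F_r(q_0)\neq0$. Near $q_0$, the hypersurfaces $\{F_i=0,\ F_{i+1}\ne0\}$, $0\le i<r$, cover $E$.
\end{proof}

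\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E=\{q\in\Sigma_\infty:m(q)\ge m\}$. Let $S$ be a submanifold of codimension $s<m$, and let $q_0\in E\cap S$. Choose $\lambda_0$ over $q_0$ with $\nu(\lambda_0)\ge m$. By Theorem~\ref{thm:formal}, some minor of order $n-2$ of the matrix $(B_0,B_1,\dots)$, restricted to $P$, is not flat at $\lambda_0$. It vanishes over $E$ by Lemma~\ref{lem:flag}. By Lemma~\ref{lem:cover} and second countability, $E\cap S$ is covered by countably many submanifolds of codimension $s+1$ in $M$. Induction on $s$, starting from $S=M$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(1) Apply Theorem~\ref{thm:formal} with $S=M$ and any $\lambda_0$. In this case $C\in\mathfrak X$. By \eqref{Bj}, the equality $U_{j+1}=U_j$ then implies $U=U_j$. Hence $B_0,\dots,B_{n-3}$ are independent over $\K$, and some maximal minor of these vectors is not flat at $\lambda_0$. This minor vanishes over $\Sigma$, so Lemma~\ref{lem:cover} applies.

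(2) We reduce to the equiregular case treated in \cite{DaZ}. We may assume $k\ge3$. Take privileged coordinates at $q$ \cite{Be}. Under the weighted dilations, a suitably rescaled frame of $D$ converges with all derivatives to a frame of the nilpotent approximation $\widehat D$. The space $\widehat D^j(0)$ is spanned by the coordinate directions of weight at most $j$. Each component of the limiting frame depends only on coordinates of smaller weight. So $\widehat D$ projects to a rank $2$ distribution $D'$ on the space $\R^{n'}$ of the coordinates of weight at most $k+1$, where $n'=\dim D^{k+1}(q)$.

For $j\le k$, passing to the limit gives $\dim (D')^j\le\rank D^j$ everywhere. Equality holds at $0$, and hence near $0$. Also $(D')^{k+1}(0)=\R^{n'}$. Thus $D'$ satisfies \eqref{standing} near $0$ and is equiregular there. Its class at $0$ is $n'-3$ by \cite[Theorem 1.2]{DaZ}. By Lemma~\ref{lem:proj}, the class of $\widehat D$ at $0$ is at least $n'-3$. By Lemma~\ref{lem:flag}, this is an open condition on a finite jet of the frame. It therefore holds for a dilate of $D$, and so for $D$ itself.
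\end{proof}

\begin{remark}\label{rem:fat}
Let $\Phi(x)$ be a smooth function such that $\Phi''$ vanishes exactly on a Cantor set $E$ of positive measure. On $\R^7$, the fields
\[
\partial_x,\qquad \partial_y+x\partial_{z_1}+x^2\partial_{z_2}+xy\,\partial_{z_3}+x^3\partial_{z_4}+(x^4+y\Phi(x))\partial_{z_5}
\]
span a distribution satisfying \eqref{standing}. Here $\dim D^4=6$ for $x\in E$, and $\dim D^4=7$ otherwise. So the equiregular points need not have full measure.
\end{remark}

\section{Proof of Theorem \ref{thm:every}}\label{sec:every}

Let $m=m(q)$ and $c=n-2-m$, and choose $\lambda_0$ over $q$ with $\nu(\lambda_0)=m$. For $\lambda$ near $\lambda_0$ in $(D^2)^\perp(q)$, let $\gamma_\lambda$ be the trajectory of \eqref{flow} on a fixed short time interval. By Lemma~\ref{lem:flag},
\[
\lambda\in\mathcal L(\gamma_\lambda)\subset L(\lambda):=\langle X,B_0(\lambda),\dots,B_m(\lambda)\rangle^\perp\subset (D^2)^\perp(q).
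\]
The space $L(\lambda)$ has dimension $c$ and depends smoothly on $\lambda$. We are done if $c=1$, or if $\mathcal L(\gamma_\lambda)\ne L(\lambda)$ for some $\lambda$. So assume that $c\ge2$ and that $\mathcal L(\gamma_\lambda)=L(\lambda)$ for all $\lambda$ near $\lambda_0$.

Let $\Lambda$ be a small neighborhood of $\lambda_0$ in an affine subspace of $(D^2)^\perp(q)$ complementary to $L(\lambda_0)$. Then $\dim\Lambda=n-3-c=m-1$. By transversality, $L(\lambda)\cap\Lambda=\{\lambda\}$ for $\lambda\in\Lambda$. In particular, these spaces $L(\lambda)$ are pairwise distinct.

Each $L(\lambda)$ annihilates the hyperplane $\langle X,B_0,B_1,B_2\rangle$ of $D^3(q)$ and contains a regular covector. So $L(\lambda)\cap(D^3)^\perp(q)$ has dimension $c-1\ge1$. The pairs $(\lambda,\mu)$, where $\lambda\in\Lambda$ and $\mu$ is a nonzero element of this intersection, form a manifold of dimension $m+c-2=n-4$. Since $\dim(D^3)^\perp(q)=n-5$, the map $(\lambda,\mu)\mapsto\mu$ is not injective, by invariance of domain. Hence there are $\lambda\ne\lambda'$ in $\Lambda$ with
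\[
1\le\dim\big(L(\lambda)\cap L(\lambda')\big)\le c-1 .
\]

Let $\gamma$ run along $\gamma_\lambda$, return to $q$ along the same arc, and then run along $\gamma_{\lambda'}$. A solution of the adjoint equation returns to its initial value when an arc is retraced. Therefore $\mathcal L(\gamma)=L(\lambda)\cap L(\lambda')$. The curve $\gamma$ is abnormal and has corank at most $c-1=n-3-m$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:examples}

\subsection{Extensions of the Flat Model}
Let $h=n-3-m\ge1$. On the jet space with coordinates $(x,y_0,\dots,y_m)$, put $\omega_0=y_m^2\,dx$ and choose polynomial $1$-forms $\omega_1,\dots,\omega_h$. Let $D$ be the distribution on $\R^n$, with coordinates $(x,y_0,\dots,y_m,w_0,\dots,w_h)$, annihilated by
\[
dy_i-y_{i+1}dx\quad(0\le i<m),\qquad \vartheta_j=dw_j-\omega_j\quad(0\le j\le h).
\]

Forgetting $w_1,\dots,w_h$ projects $D$ onto the distribution $\bar D$ of the Monge equation $w_0'=(y^{(m)})^2$ on $\R^{m+3}$. This is the flat model of \cite{DoZ}; it has $5$-dimensional cube and class $m$ everywhere. So $D$ has $5$-dimensional cube, and its class is at least $m$ by Lemma~\ref{lem:proj}.

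The regular abnormal trajectories of $\bar D$ are of two kinds. If the $dw_0$-component of the covector is nonzero, the adjoint equation gives $y^{(2m)}=0$, and the trajectory lies over the $m$-jet of a polynomial of degree at most $2m-1$. Otherwise the trajectory is a line in the direction $\partial_{y_m}$.

For a vector field $Z$ on the jet space, put $\widehat Z=Z+\sum_j\omega_j(Z)\partial_{w_j}$. Then
\[
[\widehat Z,\widehat{Z'}]=\widehat{[Z,Z']}+\sum_jd\omega_j(Z,Z')\partial_{w_j}.
\]
Let $T=\partial_x+\sum_{i<m}y_{i+1}\partial_{y_i}$. The fields $X=\widehat T$ and $Y=\widehat{\partial_{y_m}}$ span $D$, and
\begin{equation}\label{ellj}
[Y,[Y,X]]=\sum_{j=0}^h\ell_j\partial_{w_j},\qquad
\ell_j=d\omega_j(\partial_{y_m},\partial_{y_{m-1}})+\partial_{y_m}\big(d\omega_j(\partial_{y_m},T)\big).
\end{equation}
In particular, $\ell_0=2$.

\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item If the polynomials $\ell_0,\dots,\ell_h$ are linearly independent over $\R$, then $D$ is bracket generating.
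\item Let $q\in\R^n$. Suppose that $d\omega_j(\dot{\bar\gamma},\cdot)=0$ for $1\le j\le h$ along every regular abnormal trajectory $\bar\gamma$ of $\bar D$ starting at the projection of $q$. Then every regular abnormal trajectory of $D$ from $q$ projects to such a $\bar\gamma$ and has corank at least $h+1$. Moreover, $m(q)=m$ and $q\in\Sigma_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module generated by $X$, $Y$ and their brackets contains fields independent of $w$ which project to $\partial_x,\partial_{y_0},\dots,\partial_{y_m}$. Bracketing these with \eqref{ellj} differentiates the vector $(\ell_0,\dots,\ell_h)$. The derivatives of all orders of this vector span $\R^{h+1}$ at each point, because its entries are independent polynomials.

(2) Let $\gamma$ be the horizontal curve from $q$ over $\bar\gamma$. Each $\vartheta_j\circ\gamma$ with $j\ge1$ is a lift of $\gamma$. The velocities $\dot\gamma(0)$ of these curves span $D(q)$. So \eqref{goh} shows that $\vartheta_j(q)\in(D^3)^\perp$ for $j\ge1$.

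It follows that the regular covectors at $q$ are exactly the sums $\bar\lambda+\sum_{j\ge1}c_j\vartheta_j(q)$, where $\bar\lambda$ is the pullback of a regular covector of $\bar D$. Let $\bar\lambda(t)$ be the pullback of the corresponding extremal. Then
\begin{equation}\label{sumlift}
\bar\lambda(t)+\sum_{j\ge1}c_j\vartheta_j(\gamma(t))
\end{equation}
is a lift of $\gamma$. By uniqueness, the regular extremal with the same initial value is an arc of \eqref{sumlift}. Its trajectory has the $h+1$ independent lifts $\bar\lambda,\vartheta_1,\dots,\vartheta_h$. Since $h+1=n-2-m\ge2$, Lemma~\ref{lem:flag}(2) gives $m(q)\le m$ and $q\in\Sigma_\infty$.
\end{proof}

Below we write $\theta=x\,d/dx$. Every polynomial $R$ of degree $m$ has an expansion $R(\theta)=\sum_{i=0}^m r_ix^i(d/dx)^i$ with $r_0=R(0)$. We regard $R(\theta)y$ as the function $\sum r_ix^iy_i$ on the jet space.

\subsection{Proof of Item (1)}
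Let $N=\{0,1\}\cup\{m+1,\dots,2m-1\}$, a set of $m+1$ numbers. For $i=0,1$, let $R_i$ be the polynomial of degree $m$ that equals $1$ at $i$ and vanishes on $N\setminus\{i\}$. Put
\[
f=R_0(\theta)y=\sum_{i=0}^mf_ix^iy_i,\qquad g=x^{-1}R_1(\theta)y=\sum_{i=1}^mg_ix^{i-1}y_i,\qquad \omega_j=f^j\,dg\quad(1\le j\le h).
\]
Along the jet of any function $y(x)$ we have $f'=x^{-1}\theta R_0(\theta)y$ and $g'=x^{-2}(\theta-1)R_1(\theta)y$. The polynomials $\theta R_0(\theta)$ and $(\theta-1)R_1(\theta)$ are proportional. Hence $df\wedge dg$ vanishes on $\langle T,\partial_{y_m}\rangle$, and \eqref{ellj} gives
\[
\ell_j=j\,(f_mg_{m-1}-f_{m-1}g_m)\,x^{2m-2}f^{j-1}\qquad(1\le j\le h).
\]
The constant in parentheses is nonzero, because the roots of $R_0$ and the roots of $R_1$ have different sums. So $\ell_0,\dots,\ell_h$ are independent, and $D$ satisfies \eqref{standing}.

Let $S=\{x=y_2=\dots=y_m=0\}$, which has codimension $m$. A polynomial trajectory of $\bar D$ starting on the projection of $S$ has the form $y=\sum_{\kappa\in N}c_\kappa x^\kappa$. Along it, $f=c_0$ and $g=c_1$. Along a line in the direction $\partial_{y_m}$ inside $\{x=0\}$, the functions $f=y_0$ and $g=y_1$ are also constant. Since $d\omega_j=jf^{j-1}df\wedge dg$, Lemma~\ref{lem:ext}(2) applies at every point of $S$. This proves item (1).

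\subsection{Proof of Item (2)}
Put
\[
\phi=\prod_{\kappa=m}^{2m-1}(\theta-\kappa)\,y=\sum_{i=0}^m\phi_ix^iy_i,\qquad \omega_j=\phi^{m+1+j}dx\quad(1\le j\le h).
\]
Here $\phi_m=1$ and $\phi_0\neq0$. For $j\ge1$ we have $\ell_j=(m+1+j)(m+j)x^{2m}\phi^{m-1+j}$. So $D$ satisfies \eqref{standing} by Lemma~\ref{lem:ext}(1).

The set $\Gamma=\{\phi=0\}$ is a smooth hypersurface. On $\Gamma$, the brackets of $X,Y$ of length at most $m+2$ have no components along $\partial_{w_1},\dots,\partial_{w_h}$. Thus $\dim D^{m+2}\le m+3$ there. A regular covector $\lambda$ does not annihilate $D^{m+2}$, so \eqref{adform} gives $\dim\pi_*\J^{(m+1)}(\lambda)\le m+2$. Hence the class equals $m$ on $\Gamma$.

Let $S'=\{x=y_0=\dots=y_{m-1}=0\}$, and let $\gamma$ be an abnormal trajectory starting on $S'$. It suffices to show that $\gamma\subset\Gamma$. Indeed, $d\vartheta_1,\dots,d\vartheta_h$ vanish at the points of $\Gamma$, so $\gamma$ then has $h$ independent lifts. We may assume that $\gamma$ is nonconstant. Let
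\[
\lambda=p_x\,dx+\sum_{i<m}p_i\,dy_i+\sum_{j=0}^hc_j\,dw_j
\]
be a nonzero lift. The $c_j$ are constant. Put $F(\phi)=\sum_{j\ge1}c_j\phi^{m+1+j}$.

Suppose first that $c_0\ne0$. The regular trajectories of $\bar D$ from the projection of $S'$ lie in $\{\phi=0\}$, so Lemma~\ref{lem:ext}(2) applies. On $\Gamma$ we have $[Y,[Y,X]]=2\partial_{w_0}$. Hence $\lambda(0)$ is regular. The curve \eqref{sumlift} through it is parametrized by $x\in\R$, lies over $\Gamma$, and consists entirely of regular covectors. It is thus an integral curve of $\mathcal C$ which is closed in $T^*M$. The set of times at which $\lambda$ lies on it is open and closed, so $\gamma\subset\Gamma$.

Suppose now that $c_0=0$. With $p_{-1}=0$, the adjoint equation and \eqref{goh} give
\[
\dot p_i=-\dot x\,\big(p_{i-1}+F'(\phi)\phi_ix^i\big)\quad(0\le i<m),\qquad p_{m-1}+F'(\phi)x^m=0 .
\]
For $\chi=x^\kappa$ with $m\le\kappa\le2m-1$, it follows that
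\[
\frac{d}{dt}\sum_{i<m}p_i\chi^{(i)}(x)=-\dot x\,F'(\phi)\sum_{i\le m}\phi_ix^i\chi^{(i)}(x)=0 .
\]
These $m$ conserved sums vanish at $t=0$. The Wronskian of $x^m,\dots,x^{2m-1}$ is nonzero for $x\neq0$. So at every time with $x\ne0$ we have $p_0=\dots=p_{m-1}=0$, and hence $F'(\phi)=0$.

If such a time exists, then $F'$ is a nonzero polynomial, since otherwise $\lambda$ would vanish. Thus $\phi$ takes finitely many values on the set of times where $x\ne0$, and $\dot\phi=0$ almost everywhere on it. On the set of times where $x=0$, we have $\dot x=0$ and $\dot\phi=x^m\dot y_m=0$ almost everywhere. Therefore $\phi\equiv0$ along $\gamma$. This proves item (2).

\subsection{Proof of Item (3)}
Put $Z=\sum_{j=0}^{n-5}r^j\partial_{w_j}$ and $V=\partial_z+x\partial_r+yZ$. The distribution \eqref{radial} is spanned by $X=\partial_x-yV$ and $Y=\partial_y+xV$, and
\[
[X,Y]=2\partial_z+3x\partial_r+3yZ,\qquad [X,[X,Y]]=3\partial_r,\qquad [Y,[X,Y]]=3Z .
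\]
The fields $\ad_{\partial_r}^iZ$ span all the $\partial_{w_j}$. So \eqref{standing} holds.

Let $\gamma$ be a nonconstant abnormal trajectory starting on $\{x=y=0\}$, and take a nonzero lift. Its components $p_z$ and $c_j$ along $dz$ and $dw_j$ are constant. Let $p_r$ be its component along $dr$, and put $F(r)=\sum c_jr^j$ and $\kappa=x\dot y-y\dot x$. Then
\[
\dot r=\kappa x,\qquad \dot p_r=-\kappa yF'(r),\qquad 2p_z+3xp_r+3yF(r)=0,
\]
where the last equation is \eqref{goh}. At $t=0$ it gives $p_z=0$. Differentiating it, we obtain
\[
xp_r+yF(r)=0,\qquad \dot xp_r+\dot yF(r)=0 .
\]
Hence $p_r=F(r)=0$ almost everywhere on the set of times $E=\{\kappa\ne0\}$.

We claim that $E$ has measure zero. If $F$ is the zero polynomial, then $p_r$ is constant, and it is nonzero because the lift is nonzero. The claim follows in this case. Otherwise $r$ takes finitely many values on $E$, up to a null set. The derivative of a Lipschitz function vanishes almost everywhere on each of its level sets. So, almost everywhere on $E$, we get successively $\dot r=0$, $x=0$, $\dot x=0$ and $\kappa=0$. This proves the claim.

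Thus $\tau(\dot\gamma)=0$ almost everywhere, and $r$ equals a constant $r_0$ along $\gamma$. The same is trivially true for a constant curve. Let $G(r)=\sum g_jr^j$ be any polynomial of degree at most $n-5$ with $G(r_0)=0$. The form $\vartheta=\sum g_j\,dw_j-G(r)y\,\tau$ annihilates $D$, and along $\gamma$ we have $d\vartheta=-G'(r_0)y\,dr\wedge\tau$. So $d\vartheta(\dot\gamma,\cdot)=0$. These forms give $n-5$ independent lifts of $\gamma$, which proves item (3). \qed

\end{document}
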